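\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dto}{\stackrel{D}{\rightarrow}}

\title{A Short Proof of the Third and Fourth Moment Phenomena\\ for Monochromatic Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color each vertex of a graph $G_n$ red with probability $p$ and blue otherwise, independently, and let $U_n$ be the standardized number of monochromatic edges. Athreya et al.\ recently determined, for every fixed $p$, when $U_n$ is asymptotically normal. The third moment decides the question unless $p=\frac12$, and the fourth moment decides it unless $p=\frac{1\pm1/\sqrt3}{2}$. We give a short, self-contained proof of their theorem in full. For $p\ne\frac12$, a single estimate expresses every higher cumulant of $U_n$ through a power sum of the degrees. For $p=\frac12$, the moment generating function agrees with that of a sum of independent signs, up to a factor controlled by the number of $4$-cycles. Each estimate yields the central limit theorem, the moment criteria and uniform integrability together. We also give a brief proof that the third moment condition suffices when $p=p_n\to0$.
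\end{abstract}

\section{Introduction}

Consider finite simple graphs $G_n$ whose vertices receive independent colors, red with probability $p\in(0,1)$ and blue with probability $1-p$. An edge is monochromatic if its endpoints have the same color. For $p=\frac12$, the number of such edges was shown in \cite{BDM} to be asymptotically normal exactly when its standardized fourth moment tends to $3$. Athreya, Bhattacharya, Dahiya, Das, Ghoshal, Maniyar and Roy \cite{ABD} recently treated all $p$. They discovered that for a biased coloring the third moment already determines normality, while the fourth moment criterion fails at two values of $p$.

In this paper we give a simpler proof of their theorem. It rests on two elementary estimates, Propositions~\ref{prop:cumulant} and~\ref{prop:mgf}, and otherwise uses only textbook facts about cumulants and weak convergence. We state the results in Section~\ref{sec:results} and discuss earlier work and the method in Section~\ref{sec:overview}.

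\subsection{The Moment Characterizations}\label{sec:results}

Let $T_n$ count the monochromatic edges of $G_n$, and put
\[
U_n:=\frac{T_n-\E T_n}{\sqrt{\Var T_n}}.
\]
We write $N(H,G_n)$ for the number of subgraphs of $G_n$ isomorphic to $H$. Here $K_2$ is an edge, $P_3$ is the path with two edges, $K_{1,4}$ is the star with four edges, and $C_g$ is the cycle of length $g$.

\paragraph{The Fixed $p$ Regime:} The following is the main theorem of \cite{ABD}.

\begin{theorem}[{\cite[Theorem 1.1]{ABD}}]\label{thm:main}
Fix $p\in(0,1)$ and assume that $N(K_2,G_n)\to\infty$.
\begin{enumerate}
\item[$(i)$] For $p\notin\{\frac12,\frac{1\pm1/\sqrt3}{2}\}$, these four statements are equivalent:
\begin{enumerate}
\item[$(a)$] $U_n\dto N(0,1)$;
\item[$(b)$] $N(K_{1,4},G_n)=o\big((N(K_2,G_n)+N(P_3,G_n))^2\big)$;
\item[$(c)$] $\E U_n^4\to3$;
\item[$(d)$] $\E U_n^3\to0$.
\end{enumerate}
\item[$(ii)$] For $p=\frac{1\pm1/\sqrt3}{2}$, statements $(a)$, $(b)$ and $(d)$ are equivalent.
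\item[$(iii)$] For $p=\frac12$, statements $(a)$ and $(c)$ are each equivalent to
\begin{enumerate}
\item[$(b')$] $N(C_4,G_n)=o\big(N(K_2,G_n)^2\big)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $p\neq\frac12$ our proof gives a little more. Asymptotic normality is also equivalent to the vanishing in the limit of the $r$-th cumulant of $U_n$, for any one $r\ge3$ at which the $\mathrm{Ber}(p)$ distribution has a nonzero cumulant. Statements $(d)$ and $(c)$ are the cases $r=3$ and $r=4$.

\paragraph{The Sparse $p$ Regime:} We also reprove the companion result for vanishing $p$. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem 1.2]{ABD}}]\label{thm:sparse}
Assume that $N(K_2,G_n)\to\infty$ and $p=p_n\to0$. If $\E U_n^3\to0$, then $U_n\dto N(0,1)$.
\end{theorem}

\subsection{Remarks and Overview of Proofs}\label{sec:overview}

Fourth moment theorems for Wiener chaos begin with Nualart and Peccati \cite{NP}, and a third moment theorem for Gaussian quadratic variations is due to Neufcourt and Viens \cite{NV}. The probabilities $\frac{1\pm1/\sqrt3}{2}$ occur in the work of D\"obler and Krokowski \cite{DK} on Rademacher chaos. Part $(iii)$ of Theorem~\ref{thm:main} predates \cite{ABD}. It was proved by Bhattacharya, Diaconis and Mukherjee \cite{BDM} using moments and extremal bounds on multigraph counts; see also \cite{NPR,BDMM}. Bhattacharya, Fang and Yan \cite{BFY} later derived $(b')\Rightarrow(a)$ from a quantitative martingale central limit theorem.

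The proof in \cite{ABD} has four components. Stein's method gives normality for $p\ne\frac12$, and \cite{BFY} gives it for $p=\frac12$. The third and fourth moments, and a variance needed in Stein's method, are expanded over motifs, with $28$ tabulated coefficients in all. Finally, uniform integrability comes from a case analysis of multigraphs with six edges. We replace all of this by one estimate in each case.

\paragraph{The unbalanced case:} A cumulant of $T_n$ is a sum over connected tuples of edges. A tuple forming a star contributes a Bernoulli cumulant. Every other connected tuple contains a walk of length three, and H\"older's inequality shows that such tuples are negligible. This works for all orders at once, so no other coefficient has to be computed. Bounding cumulants by counting connected tuples is a classical technique; see Janson \cite{Janson}. Our inequality \eqref{eq:holder} appears, up to a constant and with a different proof, in the proof of \cite[Lemma 2.1]{ABD}.

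\paragraph{The balanced case:} Here the moment generating function is an Ising partition function, and van der Waerden's expansion \cite{vdW} writes it as a sum over even subgraphs. We bound this sum by a product over cycles. Related uses of the expansion appear in \cite{ALR,CNL}. It then remains to show that a graph with few $4$-cycles has few cycles of every length. That fact is due to \cite{BDM}, and we obtain a quantitative form of it from the Cauchy--Schwarz inequality. The device of counting from the vertex of smallest degree is borrowed from \cite{Fang,BFY}.

\medskip
The methods of \cite{ABD,BFY} also give explicit rates of convergence, which \cite{ABD} applies to two-sample tests. These rates are not part of Theorems~\ref{thm:main} and~\ref{thm:sparse}, and we do not reprove them.

\subsection{Outline of the Paper}

Section~\ref{sec:cumulant} fixes notation and estimates the cumulants. Section~\ref{sec:mgf} estimates the moment generating function when $p=\frac12$. The two theorems are deduced in Section~\ref{sec:proofs}.

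\section{Cumulants of $U_n$}\label{sec:cumulant}

In this section we show that stars account for the leading term of every cumulant of order at least three.

\subsection{Preliminaries}

We usually drop the index $n$ and write $N(H)$ for $N(H,G_n)$. Let $E$ be the edge set, $m:=|E|\ge1$, and $d_i$ the degree of vertex $i$. Put
\[
D:=\sum_i d_i^2=\sum_{\{i,j\}\in E}(d_i+d_j)=2\big(N(K_2)+N(P_3)\big).
\]
Then $D\ge2m$, and every degree is at most $\sqrt D$.

Let $R_i=1$ if $i$ is red and $R_i=-1$ otherwise, and let $R$ denote a generic such sign. Its mean is $\mu:=2p-1$ and its variance is $v:=1-\mu^2$. For $e=\{i,j\}$ put $R_e:=R_iR_j$. Since
\[
W:=\sum_{e\in E}R_e=2T_n-m,
\]
we have $U=(W-\E W)/s$, where $s^2:=\Var W$. With $\xi_i:=R_i-\mu$,
\begin{equation}\label{eq:LQ}
W-\E W=\mu\sum_i d_i\xi_i+\sum_{\{i,j\}\in E}\xi_i\xi_j,
\qquad\text{so}\qquad s^2=\mu^2vD+v^2m,
\end{equation}
because the summands are uncorrelated.

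The joint cumulant of bounded random variables is
\begin{equation}\label{eq:joint}
\kappa(Y_1,\dots,Y_r)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{a\in I}Y_a,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. It is multilinear, and it vanishes if the $Y_a$ split into two nonempty families that are independent of each other \cite[Section 6.1]{JLR}. The ordinary cumulant $\kappa_r(Y)=\kappa(Y,\dots,Y)$ is the $r$-th derivative of $\log\E e^{tY}$ at $0$, and each moment is a polynomial in the cumulants. In particular,
\[
\kappa_3(U)=\E U^3,\qquad \kappa_4(U)=\E U^4-3,\qquad \kappa_r(U)=\kappa_r(W)/s^r\quad(r\ge2).
\]
The identity $\xi_i^2=v-2\mu\xi_i$ gives $\E\xi_i^3=-2\mu v$ and $\E\xi_i^4=v^2+4\mu^2v$. Hence
\begin{equation}\label{eq:bernoulli}
\kappa_3(R)=-2\mu v,\qquad \kappa_4(R)=2v(3\mu^2-1).
\end{equation}

We use the following standard facts about bounded random variables $U_n$ with mean $0$ and variance $1$.
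\begin{enumerate}
\item[(F1)] If $\kappa_r(U_n)\to0$ for every $r\ge3$, then $U_n\dto N(0,1)$. This is the method of moments \cite[Section 6.1]{JLR}.
\item[(F2)] If $\E e^{tU_n}\to e^{t^2/2}$ for every $|t|\le\frac12$, then $U_n\dto N(0,1)$ \cite{Curtiss}.
\item[(F3)] If $U_n\dto N(0,1)$ and $\sup_n\E U_n^6<\infty$, then $\E U_n^3\to0$ and $\E U_n^4\to3$, by uniform integrability.
\end{enumerate}

\subsection{The Cumulant Estimate}

Constants implicit in $O_r(\cdot)$ depend only on $r$.

\begin{prop}\label{prop:cumulant}
For every $r\ge3$,
\[
\kappa_r(W)=\mu^r\kappa_r(R)\sum_i d_i^r+O_r\big(D^{r/2-1/6}\big).
\]
\end{prop}

\begin{proof}
By multilinearity,
\[
\kappa_r(W)=\sum_{(e_1,\dots,e_r)\in E^r}\kappa(R_{e_1},\dots,R_{e_r}),
\]
and each term is $O_r(1)$ by \eqref{eq:joint}. Let $H$ be the multigraph formed by $e_1,\dots,e_r$. The term vanishes if $H$ is disconnected. We divide the connected tuples into two classes.

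\emph{Stars.} Suppose the $e_a$ are distinct and share an endpoint. Their other endpoints are then distinct, so $\E\prod_{a\in I}R_{e_a}=\E(\mu R)^{|I|}$ for every $I\subseteq\{1,\dots,r\}$. By \eqref{eq:joint}, the term equals $\kappa_r(\mu R)=\mu^r\kappa_r(R)$. Since $\sum_i d_i^{r-1}\le D^{(r-1)/2}$, the number of these tuples is
\begin{equation}\label{eq:stars}
\sum_i d_i(d_i-1)\cdots(d_i-r+1)=\sum_i d_i^r+O_r\big(D^{(r-1)/2}\big).
\end{equation}

\emph{Other connected tuples.} A connected multigraph in which every edge has an endpoint of degree one is a star. So now some entry $\{i,j\}$ of the tuple has both endpoints of degree at least two in $H$. We can therefore choose two further entries, in different positions, one containing $i$ and the other containing $j$. (This could fail only if a doubled edge $\{i,j\}$ were a whole component of $H$, which is impossible as $r\ge3$.) Given $\{i,j\}$, there are at most $d_id_j$ choices for these two edges.

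By connectivity, the remaining $r-3$ entries can be listed so that each meets an earlier one. Each then has at most $2r\sqrt D$ possible values. The number of tuples in this class is thus at most
\[
r!\,(2r\sqrt D)^{r-3}\sum_{\{i,j\}\in E}d_id_j .
\]
By H\"older's inequality and $\sqrt{d_id_j}\le d_i+d_j$,
\begin{equation}\label{eq:holder}
\sum_{\{i,j\}\in E}d_id_j
\le\Big(\sum_{\{i,j\}\in E}\sqrt{d_id_j}\Big)^{2/3}\Big(\sum_{\{i,j\}\in E}d_i^2d_j^2\Big)^{1/3}
\le D^{2/3}(D^2)^{1/3}=D^{4/3}.
\end{equation}
So this class contributes $O_r(D^{(r-3)/2+4/3})=O_r(D^{r/2-1/6})$.
\end{proof}

\section{Moment Generating Function of $U_n$ in the Balanced Case}\label{sec:mgf}

In this section $p=\frac12$, so that $U=W/\sqrt m$ by \eqref{eq:LQ}. Put
\[
\varepsilon:=\Big(\frac{8N(C_4)}{m^2}+\frac{3}{\sqrt m}\Big)^{1/2}.
\]
Each $4$-cycle can be written as a sequence $(x,y,z,w)$ in $8$ ways, and the sequence is determined by the oriented edges $(x,y)$ and $(z,w)$. Hence $8N(C_4)\le(2m)^2$, and $\varepsilon\le\sqrt7$ for every graph.

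\begin{prop}\label{prop:mgf}
For $p=\frac12$ and $|t|\le\frac12$,
\begin{equation}\label{eq:mgf}
\left|\frac{\E e^{tU}}{\cosh^m(t/\sqrt m)}-1\right|\le e^{\varepsilon}-1.
\end{equation}
Moreover,
\begin{equation}\label{eq:fourth}
\E U^4=3-\frac2m+\frac{24N(C_4)}{m^2}.
\end{equation}
\end{prop}

We need one counting lemma, which is proved after the proposition.

\begin{lemma}\label{lem:cycles}
For every $g\ge3$, we have $N(C_g)\le\frac{\varepsilon}{2}(2m)^{g/2}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mgf}]
Call $F\subseteq E$ \emph{even} if every vertex lies in an even number of edges of $F$. The mean of $\prod_{e\in F}R_e$ is $1$ if $F$ is even and $0$ otherwise. Multiplying out the factors $e^{\theta R_e}=\cosh\theta\,(1+R_e\tanh\theta)$ gives
\begin{equation}\label{eq:even}
\E e^{\theta W}=\cosh^m\theta\sum_{F\text{ even}}(\tanh\theta)^{|F|}.
\end{equation}
Take $\theta=t/\sqrt m$ and $\tau:=|\tanh\theta|\le1/(2\sqrt m)$. The empty set contributes $1$ to the sum. Every even set is an edge-disjoint union of cycles, and it is determined by those cycles. So the left side of \eqref{eq:mgf} is at most
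\[
\sum_{F\text{ even}}\tau^{|F|}-1\le\prod_{\text{cycles }C}\big(1+\tau^{|C|}\big)-1\le\exp\Big(\sum_{g\ge3}N(C_g)\tau^g\Big)-1.
\]
By Lemma~\ref{lem:cycles}, the exponent is at most $\frac\varepsilon2\sum_{g\ge3}2^{-g/2}\le\varepsilon$. This proves \eqref{eq:mgf}.

The nonempty even sets with at most four edges are the triangles and the $4$-cycles. For a fixed graph and $\theta\to0$, \eqref{eq:even} therefore gives
\[
\log\E e^{\theta W}=m\Big(\frac{\theta^2}{2}-\frac{\theta^4}{12}\Big)+N(C_3)\theta^3+N(C_4)\theta^4+O(|\theta|^5).
\]
Thus $\kappa_4(W)=24N(C_4)-2m$, which is \eqref{eq:fourth}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Let $A$ be the adjacency matrix. We use the Frobenius norm $\|\cdot\|$, which is submultiplicative and satisfies $\|A\|^2=2m$. For $x\ne z$, let $B_{xz}$ be the number of common neighbors $y$ of $x$ and $z$ with $d_y\le\min(d_x,d_z)$, and put $B_{xx}:=0$.

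On a $g$-cycle choose a vertex $y$ minimizing $d_y$, and let $x,z$ be its neighbors on the cycle. The rest of the cycle is a walk of length $g-2$ from $x$ to $z$. By the Cauchy--Schwarz inequality,
\[
N(C_g)\le\sum_{x,z}B_{xz}(A^{g-2})_{xz}\le\|B\|\,(2m)^{g/2-1}.
\]
It remains to show that $\|B\|\le\varepsilon m$. Two distinct common neighbors of $x$ and $z$ complete a $4$-cycle, so
\[
\sum_{x,z}B_{xz}(B_{xz}-1)\le8N(C_4).
\]
Let $b_y$ be the number of neighbors of $y$ with degree at least $d_y$. Then $b_y^2\le b_yd_y\le\sum_xd_x=2m$, and hence
\[
\sum_{x,z}B_{xz}\le\sum_yb_y^2\le\sqrt{2m}\sum_yd_y=(2m)^{3/2}\le3m^{3/2}.
\]
Adding the last two displays gives $\|B\|^2\le\varepsilon^2m^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:sparse}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)$ and $(ii)$. Fix $p\ne\frac12$. Then $D\to\infty$, and \eqref{eq:LQ} shows that $\rho:=\sqrt D/s$ stays bounded away from $0$ and $\infty$. Put $w_i:=d_i/\sqrt D$, so that $\sum_iw_i^2=1$. For every $r\ge3$, Proposition~\ref{prop:cumulant} gives
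\begin{equation}\label{eq:key}
\kappa_r(U_n)=(\mu\rho)^r\,\kappa_r(R)\sum_iw_i^r+o(1).
\end{equation}
Since $(\max_iw_i)^r\le\sum_iw_i^r\le\max_iw_i\le1$, the sum in \eqref{eq:key} is bounded, and it tends to zero if and only if
\begin{equation}\label{eq:star}
\max_iw_i\to0. \tag{$\ast$}
\end{equation}
We compare each statement of the theorem with \eqref{eq:star}.
\begin{itemize}
\item By \eqref{eq:stars} with $r=4$, we have $24N(K_{1,4})/D^2=\sum_iw_i^4+o(1)$. As $D=2(N(K_2)+N(P_3))$, statement $(b)$ is equivalent to \eqref{eq:star}.
\item If $\kappa_r(R)\ne0$, then by \eqref{eq:key} the condition $\kappa_r(U_n)\to0$ is equivalent to \eqref{eq:star}. By \eqref{eq:bernoulli}, this applies to $r=3$ always, and to $r=4$ unless $\mu^2=\frac13$, that is, unless $p=\frac{1\pm1/\sqrt3}{2}$. So $(d)$ is equivalent to \eqref{eq:star}, and so is $(c)$ in case $(i)$.
\item If \eqref{eq:star} holds, then $\kappa_r(U_n)\to0$ for all $r\ge3$, and (F1) gives $(a)$. Conversely, by \eqref{eq:key} each cumulant of $U_n$ is bounded in $n$, and hence so is $\E U_n^6$. By (F3), $(a)$ implies $(d)$ and therefore \eqref{eq:star}.
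\end{itemize}

$(iii)$. Let $p=\frac12$. Statements $(b')$ and $(c)$ are equivalent by \eqref{eq:fourth}. Under $(b')$ we have $\varepsilon\to0$. Since $\cosh^m(t/\sqrt m)\to e^{t^2/2}$, \eqref{eq:mgf} and (F2) give $(a)$.

For the converse, $\varepsilon\le\sqrt7$ and $\cosh^m(t/\sqrt m)\le e^{t^2/2}$ hold for every graph. By \eqref{eq:mgf}, $\E e^{\pm U_n/2}$ is bounded in $n$, and hence so is $\E U_n^6$. By (F3), $(a)$ implies $(c)$.
\end{proof}

In the sparse regime the quadratic part of \eqref{eq:LQ} is negligible, and the third moment is comparable to the Lyapunov ratio of the linear part.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Now $\mu\to-1$ and $v\to0$. Write \eqref{eq:LQ} as $W-\E W=L+Q$, where $L:=\mu\sum_id_i\xi_i$. Since $\E Q^2=v^2m\le v^2D=o(s^2)$, it suffices to prove that $L/s\dto N(0,1)$, and we have $\E L^2/s^2\to1$.

Put $M:=\sum_id_i^3$. A product of the $\xi_i$ has mean zero if some index occurs exactly once. Using $\E\xi_i^3=-2\mu v$, we get $\E L^3=-2\mu^4vM$ and
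\[
\E L^2Q=2\mu^2v^2\sum_{\{i,j\}\in E}d_id_j,\qquad
\E LQ^2=-2\mu^2v^2D,\qquad
\E Q^3=4\mu^2v^2m+6v^3N(C_3).
\]
These three quantities are $O(v^2M)$, because $2\sum_{E}d_id_j\le\sum_{E}(d_i^2+d_j^2)=M$ and $\max\{m,N(C_3)\}\le D\le M$. Hence
\[
\E U_n^3=-(2+o(1))\,\frac{vM}{s^3}.
\]
On the other hand, $|\xi_i|\le2$ gives $s^{-3}\sum_i\E|\mu d_i\xi_i|^3\le2vM/s^3$. So $\E U_n^3\to0$ implies Lyapunov's condition for the sum of independent variables $L/s$, and Lyapunov's central limit theorem completes the proof.
\end{proof}

\end{document}
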